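\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\LL}{\mathcal L}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Murmurations of symmetric square $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murmurations are oscillations in the average of the $p$th coefficient over a family of $L$-functions, visible when $p$ is comparable to the conductor. Bober, Booker, Lee, and Lowry-Duda~\cite{BBLLD} established them under the generalized Riemann hypothesis for modular forms of level one and large weight, and Lowry-Duda~\cite{LD} put forward the symmetric squares of modular forms as a further family to study. We prove unconditionally that the symmetric square $L$-functions of level one eigenforms have murmurations, and we give an explicit formula for the limit. The forms are counted without harmonic weights, the primes are cut off sharply, and the weights may be confined to a smooth window of length $K^{4/5+\delta}$ around $K$. After smoothing, the limit passes from $0$ to $-1/2$ as the primes pass the conductor, in agreement with the symplectic symmetry of the family. The proof applies Poisson summation to the class numbers in the Eichler--Selberg trace formula and estimates the dual sum using the density of zeros of Dirichlet $L$-functions.
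\end{abstract}

\maketitle

\section{Introduction}

We first fix notation. For an even integer $k\geq 4$, let $\mathcal H_k$ be the set of normalized Hecke eigenforms in the space of cusp forms of weight $k$ for $\operatorname{SL}_2(\mathbb Z)$. Write the $n$th Fourier coefficient of $f\in\mathcal H_k$ as $\lambda_f(n)n^{(k-1)/2}$. The symmetric square $L$-function
\[ L(z,\Sym^2 f)=\zeta(2z)\sum_{n=1}^\infty \lambda_f(n^2)n^{-z} \]
has degree three, root number $+1$, and analytic conductor of order $k^2$. Its coefficient at a prime $p$ is $\lambda_f(p^2)$. The letters $p$ and $\ell$ always denote primes, and $v_\ell$ is the $\ell$-adic valuation.

Fix a smooth function $\Phi\geq 0$, not identically zero, supported in $[-1,1]$. For large $K$ and $H=o(K)$, put $Q=(K/2\pi)^2$ and
\[ \mathbb E_{K,H}[F(f)]=\frac{\sum_{k\text{ even}}\Phi\bigl(\frac{k-K}{H}\bigr)\sum_{f\in\mathcal H_k}F(f)}{\sum_{k\text{ even}}\Phi\bigl(\frac{k-K}{H}\bigr)|\mathcal H_k|}. \]
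The murmuration problem for symmetric squares asks for the limit of
\begin{equation}\label{average}
\mathbb E_{K,H}\Bigl[\frac1Q\sum_{C_1Q<p\leq C_2Q}\sqrt p\,\lambda_f(p^2)\log p\Bigr].
\end{equation}
The factor $(\log p)/Q$ gives the primes total mass close to $C_2-C_1$. The factor $\sqrt p$ is there because the bias to be detected has size $p^{-1/2}$. No root number appears, since all of them are $+1$. Taking $H=o(K)$ makes the conductors in the family asymptotically equal, so that the limit is not blurred by an average over conductors.

The answer involves an arithmetic function
\[ \alpha(s)=\prod_\ell \alpha_{\ell,v_\ell(s)} \qquad (s=1,2,3,\dots), \]
whose local factors are given in Definition~\ref{local-def} and evaluated in Lemma~\ref{local}. For $0<C_1<C_2$, let
\begin{equation}\label{M-def}
\begin{aligned}
M(C_1,C_2)={}&-\frac2\pi\bigl(C_2^{3/2}-C_1^{3/2}\bigr)\\
&-\frac{12}{\pi^2}\lim_{R\to\infty}\sum_{s=1}^\infty\alpha(s)e^{-s/R}\int_{C_1}^{C_2}\sqrt y\,\sin\Bigl(2\pi\sqrt{\frac sy}\Bigr)\,dy .
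\end{aligned}
\end{equation}
Proposition~\ref{holder} shows that this limit exists and is continuous in $C_1$ and $C_2$.

\begin{theorem}\label{main}
Fix $\delta>0$. Let $K\to\infty$ with $H\geq K^{4/5+\delta}$ and $H=o(K)$. Then
\[ \mathbb E_{K,H}\Bigl[\frac1Q\sum_{C_1Q<p\leq C_2Q}\sqrt p\,\lambda_f(p^2)\log p\Bigr]\longrightarrow M(C_1,C_2), \]
uniformly for $C_1<C_2$ in any compact subset of $(0,\infty)$.
\end{theorem}

Theorem~\ref{main} assumes no unproved hypothesis. Its proof uses Siegel's theorem, so the rate of convergence that it gives is ineffective. It also uses the smoothness of $\Phi$, and we do not treat a sharp cutoff in $k$.

The local factors are as follows.

\begin{lemma}\label{local}
For every prime $\ell$ and every $b\geq1$ we have
\[ \alpha_{\ell,0}=1-\frac1{(\ell-1)^2(\ell+1)},\qquad \alpha_{\ell,2b-1}=\sum_{i=0}^{b-1}\ell^{-i},\qquad \alpha_{\ell,2b}=\sum_{i=0}^{b-1}\ell^{-i}+\frac{\ell^{-b}}{1-\ell^{-2}}. \]
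For $\Re z>1$ we have
\begin{equation}\label{dirichlet}
Z(z):=\sum_{s=1}^\infty\frac{\alpha(s)}{s^z}=\zeta(2)\zeta(z)\zeta(2z+1)G(z),
\end{equation}
where
\[ G(z)=\prod_\ell\Bigl(1-\ell^{-z-2}-\frac{(1-\ell^{-z})(1-\ell^{-2z-1})}{\ell(\ell-1)}\Bigr) \]
is a Dirichlet series that converges absolutely for $\Re z>-2/3$.
\end{lemma}

\subsection{History and prior work}

He, Lee, Oliver, and Pozdnyakov~\cite{HLOP} found murmurations in numerical data on elliptic curves. Zubrilina~\cite{Zubrilina} proved that they occur for newforms of fixed weight and growing squarefree level. Sarnak~\cite{Sarnak} formulated the problem for general families and related it to the phase transition in the one-level densities of Katz and Sarnak~\cite{KS}.

The work closest to ours in method is that of Bober, Booker, Lee, and Lowry-Duda~\cite{BBLLD}. Assuming the generalized Riemann hypothesis, they find the correlation of $\lambda_f(p)$ with the root number for $f\in\mathcal H_k$, with $k$ in a sharp window of length at least $K^{5/6+\delta}$. We take from them the shape of the average \eqref{average}, and the plan of starting from the Eichler--Selberg trace formula and replacing each class number by its mean over primes. Maass forms were treated in \cite{BLLSZ}, and Kuan and Lesesvre~\cite{KL} obtained murmurations from the Petersson formula.

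For symmetric squares, Iwaniec, Luo, and Sarnak~\cite{ILS} confirmed the symplectic one-level density beyond the phase transition, assuming the generalized Riemann hypothesis and averaging over a dyadic range of weights. They use the Petersson formula, which counts $f$ with the harmonic weight $1/L(1,\Sym^2f)$. Lowry-Duda~\cite{LD} compared the trace formulas available for murmurations and included symmetric squares among the families to which they should apply. As far as we know, Theorem~\ref{main} is the first determination of the limit of \eqref{average}, with or without the Riemann hypothesis.

Two other lines of work should be distinguished from this one. Kundu and M\"uller~\cite{KM}, and then Hua and Mok~\cite{HM}, study $\lambda_f(p^2)$ as a coefficient of the degree two $L$-function of $f$, so that $p^2$ is comparable to the conductor of $f$. In \eqref{average}, $p^2$ is comparable to the square of that conductor. The preprint \cite{GLn} treats families of cuspidal representations of $\operatorname{GL}_n$ with prescribed conductor exponents at a set of primes. Symmetric squares form a thin subset of the spectrum of $\operatorname{GL}_3$, and ours are unramified at every prime.

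\subsection{Definitions of the local factors}

For a negative integer $\Delta\equiv0,1\pmod 4$, let $\rho_c(\Delta)$ be the number of $x\bmod 2c$ with $x^2\equiv\Delta\pmod{4c}$. Write $\Delta=Dm^2$ with $D$ a fundamental discriminant. Zagier~\cite[Proposition~3]{Zagier} showed that
\begin{equation}\label{zagier}
L(z,\Delta):=\frac{\zeta(2z)}{\zeta(z)}\sum_{c=1}^\infty\frac{\rho_c(\Delta)}{c^z}
=L(z,\chi_D)\sum_{d\mid m}\frac{\mu(d)\chi_D(d)}{d^z}\,\sigma_{1-2z}(m/d).
\end{equation}
This function is entire, and $\pi^{-1}|\Delta|^{1/2}L(1,\Delta)$ is the Hurwitz class number $\mathsf H(|\Delta|)$.

The discriminants that concern us are $t^2-4p^2=s^2-4sp$, where $t=2p-s$. Completing the square gives
\begin{equation}\label{rho}
\rho_c(s^2-4sa)=\#\{x\bmod c: (x-a)^2+sx\equiv0\pmod c\},
\end{equation}
and we use \eqref{rho} as the definition for arbitrary residues $s$ and $a$. A star on a sum over residue classes restricts it to the invertible ones.

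\begin{definition}\label{local-def}
For positive integers $c,s$, a prime $\ell$, and an integer $v\geq0$, let
\[ \bar\rho_c(s)=\frac1{\phi(c)}\sumstar_{a\bmod c}\rho_c(s^2-4sa),\qquad
\alpha_{\ell,v}=\frac1{1+\ell^{-1}}\sum_{j=0}^\infty\frac{\bar\rho_{\ell^j}(\ell^v)}{\ell^j}. \]
\end{definition}

Thus $\alpha_{\ell,v_\ell(s)}$ is the mean of the Euler factor at $\ell$ of $L(1,s^2-4sa)$, as $a$ runs over $\mathbb Z_\ell^\times$.

\subsection{Strategy of the proof}

The trace formula writes $\sum_f\lambda_f(p^2)$ as an oscillating sum over $s$ of the values $L(1,s^2-4sp)$. The average over $k$ removes the terms with $s$ much larger than $(K/H)^2$. Up to about $K^{2/5}$ terms remain, each of size about $1$, and we must find their sum to within $o(1)$ on average over $p$. To do this one term at a time would require a prime number theorem in progressions with a power saving.

We therefore sum over $s$ first. After truncating the series \eqref{zagier}, we apply Poisson summation in $s$, which turns the counts $\rho_c$ into Kloosterman sums. Soundararajan and Young~\cite{SY} use this truncation and this link with Kloosterman sums in their work on the prime geodesic theorem. We then expand the dual sum, as a function of $p$, in the functions $\chi(p)p^{-i\tau}$. The key point is that a primitive character of conductor $q$ occurs with a coefficient of size at most about $1/q$, however long the sum over $s$ was. Such a bound is strong enough for a zero-density estimate to take the place of the Riemann hypothesis.

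The trivial character gives the main term, in which $L(1,s^2-4sp)$ is replaced by $\alpha(s)$. Because the primes are cut off sharply, the resulting series does not converge absolutely. We control its tail using the factor $\zeta(z)$ in \eqref{dirichlet}.

\subsection{Additional results}

We prove two facts about the limit. The first concerns its regularity.

\begin{proposition}\label{holder}
Uniformly for $C_1<C_2$ in a compact subset of $(0,\infty)$, the limit in \eqref{M-def} exists and
\[ M(C_1,C_2)\ll (C_2-C_1)^{1/2}\log\Bigl(2+\frac1{C_2-C_1}\Bigr). \]
\end{proposition}

For the second, let $W$ be smooth and compactly supported on $(0,\infty)$. By partial summation, Theorem~\ref{main} also holds with the primes weighted by $W(p/Q)$. The limit is then the rapidly convergent expression
\[ M(W)=-\frac3\pi\int_0^\infty W(y)\sqrt y\,dy-\frac{12}{\pi^2}\sum_{s=1}^\infty\alpha(s)\int_0^\infty W(y)\sqrt y\,\sin\Bigl(2\pi\sqrt{\frac sy}\Bigr)\,dy. \]

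\begin{proposition}\label{transition}
Suppose that $\int_0^\infty W(y)\,dy=1$, and put $W_Y(y)=Y^{-1}W(y/Y)$. For all $B,\varepsilon>0$ we have
\[ M(W_Y)=\begin{cases}\displaystyle-\frac{3\sqrt Y}\pi\int_0^\infty W(y)\sqrt y\,dy+O(Y^B)&\text{as }Y\to0,\\[10pt]
\displaystyle-\frac12+O(Y^{-1/6+\varepsilon})&\text{as }Y\to\infty.\end{cases} \]
\end{proposition}

The value $-1/2$ is the one that the picture in \cite{Sarnak} calls for. The Fourier transform of the symplectic one-level density is $\delta_0-\frac12\mathbf 1_{[-1,1]}$. In the explicit formula, the squares of primes contribute $-\frac12$ at every frequency. Beyond the conductor the primes have to cancel this, which requires $\sqrt p\,\lambda_f(p^2)$ to have mean $-1/2$ there.

\section{Proofs}

We prove Propositions~\ref{holder} and~\ref{transition} first, and then Theorem~\ref{main}. The local computations, Lemmas~\ref{local} and~\ref{local-detailed}, are independent of everything else and come last.

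We write $e(x)=e^{2\pi ix}$ and $\LL=\log K$. The numbers $C_1,C_2$ lie in a fixed compact subset of $(0,\infty)$, and $J=(C_1Q,C_2Q]$. Implied constants may depend on this compact set, on the fixed smooth functions, and on $\delta,\varepsilon,B$. A star on a sum over characters restricts it to the primitive ones. We fix a smooth real function $\omega$, supported in $[1/2,2]$, such that
\[ \sum_{S\in\{1,2,4,\dots\}}\omega(s/S)=1\qquad(s\geq1). \]

We often use two standard bounds for an integral $\int g(u)e^{i\psi(u)}du$ in which $g$ has bounded support and bounded derivatives. It is $O(V^{-1/2})$ if $|\psi''|\gg V$; this is the second derivative test. It is $O(V^{-B})$ if $|\psi'|\gg V$ and the higher derivatives of $\psi$ are $O(V)$; this follows by integration by parts.

Our first lemma bounds the dyadic pieces of the series in \eqref{M-def}.

\begin{lemma}\label{block}
Let $S\geq1$, $V=\sqrt S$, and $0<R\leq\infty$. Let $\psi$ be a smooth real function on $[1/(2C_2),2/C_1]$ with $\psi'\asymp1$, $|\psi''|\asymp1$, and $\psi^{(j)}\ll_j1$ for $j\geq3$. Then
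\begin{multline*}
\int_{C_1}^{C_2}\sqrt y\sum_s\alpha(s)\,\omega\Bigl(\frac sS\Bigr)e^{-s/R}\exp\Bigl(iV\psi\Bigl(\frac s{Sy}\Bigr)\Bigr)dy\\
\ll\min\bigl((C_2-C_1)S^{1/4},\,S^{-1/4}\bigr)\log 2S.
\end{multline*}
\end{lemma}

\begin{proof}
Let $g$ be supported in $[1/2,2]$ with bounded derivatives, and let $y\in[C_1,C_2]$. We claim that
\begin{equation}\label{pointwise}
\sum_s\alpha(s)g(s/S)e^{iV\psi(s/(Sy))}\ll V^{1/2}\log2S.
\end{equation}
By \eqref{dirichlet} we have $\alpha(s)=\sum_{d\mid s}\alpha_0(d)$, where $\sum_d\alpha_0(d)d^{-z}=\zeta(2)\zeta(2z+1)G(z)$. Since $G$ converges absolutely at $z=0$, we have $\sum_{d\leq2S}|\alpha_0(d)|\ll\log2S$. So it suffices to show, for $N=S/d\in[1/2,S]$, that
\[ \sum_n g(n/N)e^{iV\psi(n/(Ny))}=N\sum_{h\in\mathbb Z}\int g(u)e^{iV\psi(u/y)}e(-hNu)\,du \]
is $O(V^{1/2})$. The term $h=0$ is $O(NV^{-2})=O(1)$. Let $C$ be a large constant. There are $O(V/N)$ terms with $0<|h|N\leq CV$, and each is $O(NV^{-1/2})$. Each remaining term is $O(N(|h|N)^{-2})$, and these sum to $O(1)$. This proves \eqref{pointwise}.

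The derivatives of $\omega(u)e^{-Su/R}$ are bounded uniformly in $S$ and $R$, so integrating \eqref{pointwise} gives the first bound of the lemma. For the second, integrate by parts once in $y$, using
\[ e^{iV\psi(u/y)}=\frac{iy^2}{Vu\,\psi'(u/y)}\,\frac{\partial}{\partial y}e^{iV\psi(u/y)}. \]
This gains a factor $V^{-1}$, and \eqref{pointwise} applies to both boundary terms and to the new integrand.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{holder}]
Insert the partition of unity into \eqref{M-def}, and apply Lemma~\ref{block} with $\psi(r)=2\pi\sqrt r$. The bound $S^{-1/4}\log2S$ is summable over dyadic $S$ and is independent of $R$. Hence the limit exists uniformly, and
\begin{equation}\label{M-dyadic}
\begin{aligned}
M(C_1,C_2)={}&-\frac2\pi\bigl(C_2^{3/2}-C_1^{3/2}\bigr)\\
&-\frac{12}{\pi^2}\sum_S\int_{C_1}^{C_2}\sqrt y\sum_s\alpha(s)\,\omega\Bigl(\frac sS\Bigr)\sin\Bigl(2\pi\sqrt{\frac sy}\Bigr)dy.
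\end{aligned}
\end{equation}
The stated estimate follows on using the first bound of Lemma~\ref{block} for $S\leq(C_2-C_1)^{-2}$ and the second for larger $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transition}]
Let $\widetilde W(z)=\int_0^\infty W(y)y^{z-1}dy$ and
\[ F(u)=\int_0^\infty W(y)\sqrt y\,\sin\bigl(2\pi\sqrt{u/y}\bigr)\,dy. \]
A change of variables gives
\begin{equation}\label{MWY}
M(W_Y)=-\sqrt Y\Bigl(\frac3\pi\widetilde W(3/2)+\frac{12}{\pi^2}\sum_s\alpha(s)F(s/Y)\Bigr).
\end{equation}
The function $F$ decays rapidly at infinity, which settles the case $Y\to0$.

Since $F(u)\ll\sqrt u$, its Mellin transform is holomorphic for $\Re z>-1/2$. For $-1/2<\Re z<0$, Fubini's theorem gives
\[ \widetilde F(z)=2(2\pi)^{-2z}\Gamma(2z)\sin(\pi z)\widetilde W(z+3/2). \]
The right-hand side is meromorphic and decays rapidly in vertical strips. We have
\[ \sum_s\alpha(s)F(s/Y)=\frac1{2\pi i}\int_{(2)}Z(z)\widetilde F(z)Y^z\,dz, \]
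and we use \eqref{dirichlet} to move the contour to $\Re z=-2/3+\varepsilon$.

The pole of $Z$ at $z=1$ is cancelled by $\sin\pi z$. At $z=0$ we have $G(0)=1/\zeta(2)$, so $Z$ has residue $\zeta(0)/2=-1/4$, while $\widetilde F(0)=\pi\widetilde W(3/2)$. At $z=-1/2$ the function $\widetilde F$ has residue $2\pi\widetilde W(1)=2\pi$. There $G(-1/2)=1/\zeta(3/2)$ and $\zeta(-1/2)=-\zeta(3/2)/(4\pi)$, so $Z(-1/2)=\pi/48$. Therefore
\[ \sum_s\alpha(s)F(s/Y)=-\frac\pi4\widetilde W(3/2)+\frac{\pi^2}{24}Y^{-1/2}+O(Y^{-2/3+\varepsilon}). \]
Substituting this into \eqref{MWY} completes the proof.
\end{proof}

Theorem~\ref{main} needs two more lemmas. The first concerns the complete sums
\[ \mathcal K(n;c)=\sumstar_{u\bmod c}e\Bigl(-\frac{n(u-1)^2\bar u}{c}\Bigr), \]
where $u\bar u\equiv1\pmod c$. Up to the factor $e(2n/c)$ these are Kloosterman sums. For a primitive character $\chi$ whose conductor divides $c$, put
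\[ A(\chi,c)=\frac1{\phi(c)}\sumstar_{a\bmod c}\bar\chi(a)\mathcal K(a;c). \]
For $(n,c)=1$, orthogonality gives
\begin{equation}\label{expansion}
\mathcal K(n;c)=\sum_{q\mid c}\ \sumstar_{\chi\bmod q}A(\chi,c)\chi(n).
\end{equation}

\begin{lemma}\label{complete}
For $\chi$ primitive of conductor $q$ and $N\geq2$, we have
\[ \sum_{c\leq N,\ q\mid c}\frac{|A(\chi,c)|}{c}\ll q^{-1+\varepsilon}(\log N)^2. \]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $|A(\chi,c)|$ is the product of the corresponding quantities for the prime powers exactly dividing $c$. So let $c=\ell^j$ with $j\geq1$, and let $\chi$ have conductor $\ell^r$ with $r\leq j$.

If $r=0$, the sum over $a$ is a Ramanujan sum. Counting units $u\bmod\ell^j$, we get
\[ \phi(\ell^j)A(1,\ell^j)=\ell^j\,\#\{u:\ell^j\mid(u-1)^2\}-\ell^{j-1}\#\{u:\ell^{j-1}\mid(u-1)^2\}. \]
Thus $A(1,\ell^j)$ equals $1/(\ell-1)$ for $j=1$, equals $\ell^{j/2}$ for even $j$, and vanishes for odd $j\geq3$. In particular, with the term $j=0$ included,
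\begin{equation}\label{unramified}
\sum_{j\geq0}|A(1,\ell^j)|\ell^{-j}\leq1+\frac2{\ell-1}.
\end{equation}

Now let $r\geq1$, and write $\mathfrak g(\chi)$ for the Gauss sum. The sum of $\bar\chi(a)e(am/\ell^j)$ over units $a\bmod\ell^j$ vanishes unless $v_\ell(m)=j-r$, and then it equals $\ell^{j-r}\chi(m/\ell^{j-r})\mathfrak g(\bar\chi)$. So $A(\chi,\ell^j)=0$ unless $j=r+2b$ with $b\geq0$. In that case only $u=1+\ell^bw$ contributes, with $w$ a unit modulo $\ell^{r+b}$, and
\[ |A(\chi,\ell^{r+2b})|=\frac{\ell}{\ell-1}\,\ell^{b-r/2}\,\Bigl|\sumstar_{w\bmod\ell^r}\chi^2(w)\bar\chi(1+\ell^bw)\Bigr|. \]
Put $U(m)=\sum^*_{w\bmod\ell^r}\chi^2(w)e(mw/\ell^r)$. Inserting
\[ \bar\chi(n)=\mathfrak g(\chi)^{-1}\sum_{x\bmod\ell^r}\chi(x)e(nx/\ell^r) \]
shows that the sum over $w$ equals $\mathfrak g(\bar\chi)\mathfrak g(\chi)^{-1}U(\ell^b)$. The value $|U(m)|$ depends only on $(m,\ell^r)$, and $\sum_{m\bmod\ell^r}|U(m)|^2=\ell^r\phi(\ell^r)$. Hence $|U(m)|^2\leq\ell^r(m,\ell^r)$. It follows that $|A(\chi,\ell^{r+2b})|\leq2\ell^{3b/2}$, and so
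\begin{equation}\label{ramified}
\sum_{j\geq r}|A(\chi,\ell^j)|\ell^{-j}\leq7\ell^{-r}.
\end{equation}
The lemma follows on multiplying \eqref{ramified} over $\ell\mid q$ and \eqref{unramified} over the other primes up to $N$.
\end{proof}

The second lemma contains all that we use about the primes. For $\chi$ primitive of conductor $q$, put
\[ \mathcal P(\chi,\tau)=\sum_{p\in J}\chi(p)p^{1/2-i\tau}\log p-\mathbf 1_{q=1}\int_Jx^{1/2-i\tau}dx. \]

\begin{lemma}\label{primes}
Let $0<\delta<1/2$, $\varepsilon=\delta/100$, and $T=K^{1/5}$. For every $B>0$,
\[ \sum_{q\leq K^{4/5-\delta}}q^{-1+\varepsilon}\sumstar_{\chi\bmod q}\int_{-T}^T|\mathcal P(\chi,\tau)|\,d\tau\ll K^3\LL^{-B}. \]
\end{lemma}

\begin{proof}
Let $N(\sigma,U,\chi)$ count the zeros $\beta+i\gamma$ of $L(z,\chi)$ with $\beta\geq\sigma$ and $|\gamma|\leq U$. We use Montgomery's density theorem \cite[Theorem~12.2]{Montgomery} in the following form: for $D\geq1$, $U\geq2$, and $0\leq\eta\leq1/2$,
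\begin{equation}\label{density}
\sum_{q\leq D}\ \sumstar_{\chi\bmod q}N(1-\eta,U,\chi)\ll(D^2U)^{d(\eta)}(\log DU)^{14},\qquad d(\eta)=\frac{3\eta}{1+\eta}.
\end{equation}
We also use the Vinogradov--Korobov zero-free region \cite[Satz~VIII.6.2]{Prachar} together with Siegel's theorem. For fixed $B_1$ and large $K$, they give
\begin{equation}\label{zerofree}
N(1-\LL^{-4/5},K^3,\chi)=0\qquad\text{for }q\leq2\LL^{B_1}.
\end{equation}

Including prime powers in $\mathcal P(\chi,\tau)$ changes it by $O(K^2)$. The explicit formula \cite[Chapters~17 and~19]{Davenport}, truncated at height $C_1Q$, has error $O(\LL^2)$ on $J$. By partial summation, for $|\tau|\leq T$,
\[ \mathcal P(\chi,\tau)\ll\sum_{|\gamma|\leq C_1Q}\frac{K^{2\beta+1}}{1+|\gamma-\tau|}+K^2, \]
where the sum is over nontrivial zeros. The term $K^2$ contributes $O(K^{3-\delta+\varepsilon})$ in total. After integration over $\tau$, a zero contributes $O\bigl(K^{2\beta+1}\LL\,T/(T+|\gamma|)\bigr)$. By the symmetry of the zeros we may restrict to $\beta\geq1/2$.

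Consider the conductors $D\leq q<2D$, where $D=K^\nu$ and $0\leq\nu\leq4/5-\delta$. Divide the zeros into ranges of length at most $1/\LL$ in $\beta$ and dyadic ranges in $T+|\gamma|$. Since $d(\eta)\leq1$, the bound \eqref{density} shows that these conductors contribute
\[ \ll K^3\LL^{17}\max_\eta K^{E(\nu,\eta)+\varepsilon\nu},\qquad E(\nu,\eta)=\nu\bigl(2d(\eta)-1\bigr)+\frac{d(\eta)}5-2\eta. \]
The maximum is over $0\leq\eta\leq1/2$. By \eqref{zerofree}, it may be restricted to $\eta\geq\LL^{-4/5}$ when $D\leq\LL^{B_1}$.

If $\eta\leq1/6$, then $d(\eta)\leq\min(3/7,3\eta)$, and therefore $K^{E(\nu,\eta)+\varepsilon\nu}\leq D^{-1/8}K^{-\eta}$. This is at most $\LL^{-B_1/8}$ when $D>\LL^{B_1}$, and at most $\exp(-\LL^{1/5})$ otherwise.

If $\eta\geq1/6$, we use that $E$ is affine in $\nu$, with
\[ E(0,\eta)\leq-\eta\leq-\frac16,\qquad E\Bigl(\frac45,\eta\Bigr)=-\frac{(1-2\eta)(4-5\eta)}{5(1+\eta)}\leq0. \]
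Hence $E(\nu,\eta)+\varepsilon\nu\leq-5\delta/24+\varepsilon\leq-\delta/6$. We finish by summing over dyadic $D$ and taking $B_1$ large in terms of $B$.
\end{proof}

We can now average the class numbers over primes. For $0<r\leq2$ let $\theta(r)=2\arcsin(\sqrt r/2)$, so that $\cos\theta(r)=1-r/2$. Near $r=0$, the function $\theta(r)/\sqrt r$ is analytic and equal to $1+O(r)$.

\begin{proposition}\label{key}
Let $0<\delta<1/5$, $K/2\leq\kappa\leq2K$, and $1\leq S\leq K^{2/5-\delta}$. For every $B>0$,
\begin{multline}\label{key-eq}
\sum_{p\in J}\sqrt p\,\log p\sum_s\omega\Bigl(\frac sS\Bigr)L(1,s^2-4sp)\,e^{i\kappa\theta(s/p)}\\
=\int_J\sqrt x\sum_s\omega\Bigl(\frac sS\Bigr)\alpha(s)\,e^{i\kappa\theta(s/x)}dx+O(K^3\LL^{-B}).
\end{multline}
\end{proposition}

\begin{proof}
Put $V=\sqrt S$, $X=S^2K^\delta$, and $N=X\LL^2$. For large $K$ we have $N\leq K^{4/5-\delta/2}$. In particular, every $p\in J$ exceeds $N$.

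\smallskip\noindent\emph{Step 1: truncation.} The Dirichlet coefficients of $\zeta(2z)/\zeta(z)$ are $(-1)^{\Omega(n)}$. Define
\[ w(c)=\sum_{n=1}^\infty\frac{(-1)^{\Omega(n)}}ne^{-nc/X}\ll\LL e^{-c/X}. \]
By \eqref{zagier}, Mellin inversion, and a shift of contour,
\[ \sum_{c=1}^\infty\frac{w(c)\rho_c(\Delta)}c=L(1,\Delta)+\frac1{2\pi i}\int_{(-1/2)}L(1+z,\Delta)\Gamma(z)X^z\,dz. \]
The terms with $c>N$ contribute $O(K^{-10})$, because $\rho_c(\Delta)\leq c$.

Heath-Brown~\cite[Theorem~2]{HB} proved that the sum of $|L(\frac12+it,\chi_D)|^4$ over fundamental discriminants with $|D|\leq Y$ is $O\bigl((Y(1+|t|))^{1+\varepsilon}\bigr)$. On the critical line, the sum over $d\mid m$ in \eqref{zagier} is $O(m^\varepsilon)$. So H\"older's inequality gives
\[ \sum_{0<-\Delta\leq Y}|L(\tfrac12+it,\Delta)|\ll Y^{1+\varepsilon}(1+|t|). \]
In \eqref{key-eq} we have $|\Delta|\ll SK^2$. Each $\Delta$ comes from $O(K^\varepsilon)$ pairs $(s,p)$, since $s\mid\Delta$. We may therefore replace $L(1,s^2-4sp)$ by $\sum_{c\leq N}w(c)\rho_c(s^2-4sp)/c$, with a total error
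\[ \ll K^{3+\varepsilon}SX^{-1/2}=K^{3-\delta/2+\varepsilon}. \]
The same argument applies to the function $\bar L(z,s)$ of Lemma~\ref{local-detailed}, with the contour moved to $\Re z=-1/2+\varepsilon$. It gives
\[ \alpha(s)=\sum_{c\leq N}\frac{w(c)\bar\rho_c(s)}c+O(K^\varepsilon X^{-1/2}). \]
We make this replacement on the right-hand side of \eqref{key-eq}, at the same cost.

\smallskip\noindent\emph{Step 2: separation of variables.} Fix a smooth compactly supported function $\omega_1$ on $(0,\infty)$ that equals $1$ on $[1/(2C_2),2/C_1]$. By Mellin inversion,
\[ \omega_1(u)e^{i\kappa\theta(uS/Q)}=\int_{\mathbb R}g(\tau)u^{i\tau}d\tau,\qquad
g(\tau)=\frac1{2\pi}\int_{\mathbb R}\omega_1(e^v)e^{i\kappa\theta(e^vS/Q)-i\tau v}dv. \]
Since $S/Q=o(1)$, each derivative of $v\mapsto\kappa\theta(e^vS/Q)$ of fixed positive order is $\asymp V$ on the support of the integrand. So $g(\tau)\ll V^{-1/2}$ for all $\tau$. Also $g(\tau)\ll(V+|\tau|)^{-B_2}$ for any fixed $B_2$, unless $|\tau|\asymp V$. Together these bounds give, for any fixed $B_2$,
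\begin{equation}\label{g-bound}
|g(\tau)|\Bigl((1+|\tau|)^{1/2}+\frac S{(1+|\tau|)^2}\Bigr)\ll\Bigl(1+\frac{|\tau|}V\Bigr)^{-B_2}.
\end{equation}
Let $F_\tau(s)=\omega(s/S)(s/S)^{i\tau}$. Taking $u=sQ/(Sx)$, we obtain for $x\in J$
\begin{equation}\label{separate}
\omega(s/S)e^{i\kappa\theta(s/x)}=\int_{\mathbb R}g(\tau)F_\tau(s)(Q/x)^{i\tau}d\tau.
\end{equation}

\smallskip\noindent\emph{Step 3: the dual sum.} For $a$ coprime to every $c\leq N$, put
\[ Y_\tau(a)=\sum_{c\leq N}\frac{w(c)}c\sum_sF_\tau(s)\rho_c(s^2-4sa). \]
There is a unique expansion
\[ Y_\tau(a)=\sum_{q\leq N}\ \sumstar_{\chi\bmod q}\mathcal B(\chi,\tau)\chi(a). \]
The coefficient of the trivial character is the mean of $Y_\tau$, that is,
\begin{equation}\label{trivial}
\mathcal B(1,\tau)=\sum_{c\leq N}\frac{w(c)}c\sum_sF_\tau(s)\bar\rho_c(s).
\end{equation}
We claim that for $\chi$ of conductor $q$,
\begin{equation}\label{B-bound}
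\mathcal B(\chi,\tau)\ll q^{-1+\varepsilon}\LL^4\Bigl((1+|\tau|)^{1/2}+\frac S{(1+|\tau|)^2}\Bigr).
\end{equation}

Since $a$ is a unit modulo $c$, so is every $x$ counted in \eqref{rho}. With $x=au$, the congruence there becomes $s\equiv-a(u-1)^2\bar u\pmod c$. Poisson summation therefore gives
\[ \sum_sF_\tau(s)\rho_c(s^2-4sa)=\frac1c\sum_{h\in\mathbb Z}\mathcal K(ha;c)\widehat F_\tau(h/c),\qquad\widehat F_\tau(\xi)=\int F_\tau(x)e(-\xi x)\,dx. \]
We put $h/c$ in lowest terms, using $\mathcal K(dn;dc)=\frac{\phi(dc)}{\phi(c)}\mathcal K(n;c)$. The result is
\begin{equation}\label{dual}
Y_\tau(a)=\sum_{c\leq N}\frac{w_1(c)}{c^2}\sum_{(h,c)=1}\mathcal K(ha;c)\widehat F_\tau(h/c),
\end{equation}
where
\[ w_1(c)=\sum_{d\leq N/c}\frac{w(dc)\phi(dc)}{d^2\phi(c)}\ll\LL^2. \]

The term $h=0$ occurs only for $c=1$, and $\widehat F_\tau(0)\ll S(1+|\tau|)^{-2}$. For $\xi\neq0$, substitute $x=Se^v$ in $\widehat F_\tau(\xi)$, so that the phase is $\tau v-2\pi\xi Se^v$. The second derivative test gives $\widehat F_\tau(\xi)\ll S|\xi S|^{-1/2}$. When $|\xi S|$ exceeds a large multiple of $1+|\tau|$, integration by parts gives $\widehat F_\tau(\xi)\ll S|\xi S|^{-2}$. Hence in all cases
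\[ \widehat F_\tau(\xi)\ll S|\xi S|^{-1/2}\Bigl(1+\frac{|\xi S|}{1+|\tau|}\Bigr)^{-1}. \]
This majorant decreases with $|\xi|$, so comparison with an integral yields
\[ \sum_{h\neq0}|\widehat F_\tau(h/c)|\ll c\,(1+|\tau|)^{1/2}. \]
Inserting \eqref{expansion} into \eqref{dual} and applying Lemma~\ref{complete} now proves \eqref{B-bound}.

\smallskip\noindent\emph{Step 4: the sum over primes.} By \eqref{separate} and \eqref{trivial}, after the replacements of Step~1 the sum and the integral in \eqref{key-eq} differ by exactly
\[ \int_{\mathbb R}g(\tau)Q^{i\tau}\sum_{q\leq N}\ \sumstar_{\chi\bmod q}\mathcal B(\chi,\tau)\mathcal P(\chi,\tau)\,d\tau. \]
By \eqref{g-bound} and \eqref{B-bound}, this is
\[ \ll\LL^4\sum_{q\leq N}q^{-1+\varepsilon}\sumstar_{\chi\bmod q}\int_{\mathbb R}|\mathcal P(\chi,\tau)|\Bigl(1+\frac{|\tau|}V\Bigr)^{-B_2}d\tau. \]
We have $V\leq K^{1/5-\delta/2}$ and $\mathcal P(\chi,\tau)\ll K^3$. So the range $|\tau|>K^{1/5}$ contributes $O(1)$ once $B_2$ is large in terms of $\delta$. The remaining range is bounded by Lemma~\ref{primes}, applied with $\delta/2$ in place of $\delta$.
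\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\delta<1/5$. For even $k\geq4$, the Eichler--Selberg trace formula (see \cite{Zagier}) states that
\[ \sum_{f\in\mathcal H_k}\lambda_f(n)=-\frac1{2\sqrt n}\sum_{t^2\leq4n}\frac{\sin((k-1)\vartheta_t)}{\sin\vartheta_t}\,\mathsf H(4n-t^2)-\frac12\sum_{dd'=n}\Bigl(\frac{\min(d,d')}{\sqrt n}\Bigr)^{k-1}. \]
Here $t=2\sqrt n\cos\vartheta_t$ with $0\leq\vartheta_t\leq\pi$. When $t^2=4n$, the quotient of sines is read as $k-1$, and $\mathsf H(0)=-1/12$.

Take $n=p^2$. For $|t|<2p$ we have $\mathsf H(4p^2-t^2)=\frac2\pi p\sin\vartheta_t\,L(1,t^2-4p^2)$. The terms $t$ and $-t$ are equal, since $k-1$ is odd. Writing $|t|=2p-s$, we find
\begin{equation}\label{trace}
\sum_{f\in\mathcal H_k}\lambda_f(p^2)=\frac{k-1}{12p}-p^{1-k}-\frac12-\frac2\pi\sum_{s=1}^{2p}L(1,s^2-4sp)\sin\bigl((k-1)\theta(s/p)\bigr),
\end{equation}
where the term $s=2p$ is to be halved.

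Insert the partition of unity into the sum over $s$. The pieces with $S>K^{2/5-\delta}$ involve only $s\geq\frac12K^{2/5-\delta}$. For these $s$ and for $p\in J$, the angle $\theta=\theta(s/p)$ satisfies $\theta\leq\pi/2$ and $H\theta\geq H\sqrt{s/p}\gg K^{\delta/2}$. Poisson summation in $k$ gives
\[ \sum_{k\text{ even}}\Phi\Bigl(\frac{k-K}H\Bigr)e^{ik\theta}\ll H(H\theta)^{-B} \]
for every $B$. All other factors are bounded by a fixed power of $K$, so these pieces contribute $o(1)$ to \eqref{average}.

Let $\mathcal T(k,p)$ be the right-hand side of \eqref{trace} with only the pieces $S\leq K^{2/5-\delta}$ kept. We have $|\mathcal H_k|\sim K/12$ uniformly for $|k-K|\leq H$. It therefore suffices to prove that, uniformly for these $k$,
\begin{equation}\label{single}
\frac{12}{KQ}\sum_{p\in J}\sqrt p\,\log p\ \mathcal T(k,p)\longrightarrow M(C_1,C_2).
\end{equation}
The first two terms of \eqref{trace} contribute $O(1/K)$. Since $12\sqrt Q/K=6/\pi$, the prime number theorem shows that the term $-1/2$ contributes
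\[ -\frac3\pi\int_{C_1}^{C_2}\sqrt y\,dy+o(1)=-\frac2\pi\bigl(C_2^{3/2}-C_1^{3/2}\bigr)+o(1). \]
To each of the $O(\LL)$ dyadic pieces we apply Proposition~\ref{key} with $\kappa=k-1$ and $B=2$, and take imaginary parts. After the substitution $x=Qy$, these pieces contribute
\[ -\frac{12}{\pi^2}\sum_{S\leq K^{2/5-\delta}}\int_{C_1}^{C_2}\sqrt y\sum_s\alpha(s)\,\omega\Bigl(\frac sS\Bigr)\sin\Bigl(\kappa\,\theta\Bigl(\frac s{Qy}\Bigr)\Bigr)dy+O(\LL^{-1}). \]
The function $\psi(r)=\kappa S^{-1/2}\theta(Sr/Q)$ tends to $2\pi\sqrt r$, together with all its derivatives, on compact subsets of $(0,\infty)$. The convergence is uniform in $k$ and $S$, because $\kappa/K\to1$ and $S/Q\to0$. So Lemma~\ref{block} bounds the term indexed by $S$ by $O(S^{-1/4}\log2S)$, independently of $K$. For fixed $S$, this term converges uniformly to the corresponding term of \eqref{M-dyadic}. Dominated convergence now gives \eqref{single}.
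\end{proof}

It remains to compute the local factors.

\begin{lemma}\label{local-detailed}
The function $c\mapsto\bar\rho_c(s)$ is multiplicative. If $v=v_\ell(s)$, then
\[ \bar\rho_{\ell^j}(s)=\begin{cases}\ell^{\lfloor j/2\rfloor}&\text{if }j\leq v,\\
(\ell-2)/(\ell-1)&\text{if }j>v=0,\\
\ell^{v/2}&\text{if }j>v>0\text{ and $v$ is even},\\
0&\text{if }j>v\text{ and $v$ is odd}.\end{cases} \]
The function
\[ \bar L(z,s)=\frac{\zeta(2z)}{\zeta(z)}\sum_{c=1}^\infty\frac{\bar\rho_c(s)}{c^z} \]
continues holomorphically to $\Re z>1/2$. It is $O(s^\varepsilon)$ for $\Re z\geq1/2+\varepsilon$, and $\bar L(1,s)=\alpha(s)$.
\end{lemma}

\begin{proof}
Substituting $x=au$ in \eqref{rho} shows that $\phi(c)\bar\rho_c(s)$ counts the pairs of units $(a,u)$ modulo $c$ with
\[ a(u-1)^2\equiv-su\pmod c. \]
This count is multiplicative in $c$. Let $c=\ell^j$. If $j\leq v$, then $a$ is arbitrary and $u\equiv1\pmod{\ell^{\lceil j/2\rceil}}$, which gives the first case.

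If $j>v$, a solution requires $v=2b$ with $v_\ell(u-1)=b$. Each such unit $u$ determines $a$ modulo $\ell^{j-v}$, leaving $\ell^v$ choices of $a$. The number of these $u$ is $\ell^{j-1}(\ell-2)$ if $b=0$, and $\phi(\ell^{j-b})$ if $b\geq1$. This gives the other three cases.

We may write
\[ \bar L(z,s)=\zeta(2z)\prod_\ell\Bigl((1-\ell^{-z})\sum_{j\geq0}\bar\rho_{\ell^j}(s)\ell^{-jz}\Bigr). \]
For $\ell\nmid s$ the factor in the product is $1-\ell^{-z}/(\ell-1)$. For $v=v_\ell(s)\geq1$ it is
\[ (1-\ell^{-z})\sum_{j=0}^v\ell^{\lfloor j/2\rfloor-jz}+\mathbf 1_{2\mid v}\,\ell^{v/2-(v+1)z}, \]
which has absolute value at most $2v+3$ when $\Re z\geq1/2$. The continuation and the bound follow. The value at $z=1$ is read off from Definition~\ref{local-def}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
By Lemma~\ref{local-detailed},
\[ (1+\ell^{-1})\alpha_{\ell,v}=\sum_{j=0}^v\ell^{-\lceil j/2\rceil}+\mathbf 1_{2\mid v}\frac{\ell^{-v/2}}{\ell-1}-\mathbf 1_{v=0}\frac1{(\ell-1)^2}. \]
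Pairing the terms $j=2i$ and $j=2i+1$ gives the stated values of $\alpha_{\ell,v}$. Now put $x=\ell^{-z}$ and sum over $v$:
\begin{align*}
(1+\ell^{-1})\sum_{v\geq0}\alpha_{\ell,v}x^v
&=\frac{1+x/\ell}{(1-x)(1-x^2/\ell)}+\frac1{(\ell-1)(1-x^2/\ell)}-\frac1{(\ell-1)^2}\\
&=\frac\ell{\ell-1}\Bigl(\frac{1-x/\ell^2}{(1-x)(1-x^2/\ell)}-\frac1{\ell(\ell-1)}\Bigr).
\end{align*}
Taking the product over $\ell$ gives \eqref{dirichlet}. Finally, the Euler factor of $G$ expands as
\[ 1-\frac1{\ell(\ell-1)}+\frac{x+x^2-x^3}{\ell^2(\ell-1)}, \]
so the Dirichlet series for $G$ converges absolutely for $\Re z>-2/3$.
\end{proof}

\end{document}
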